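\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\SI}{\Sigma}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\rot}{\mathrm{rot}}

\begin{document}

\title{The shortest Kac-Ward formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cimasoni's generalized Kac-Ward formula expresses the Ising partition function of a graph of genus $g$ through $4^g$ determinants. We determine how many terms are needed when arbitrary complex matrices are allowed, of any size, provided that each edge variable enters with bounded rank. On any closed surface $\SI$, orientable or not, the answer is the order of the subgroup of $H_1(\SI;\Z_2)$ generated by the large annular and M\"obius grids of the graph. For graphs of large face-width, the Kac-Ward formula turns out to be the unique shortest one. As an application, the largest Pfaffian number of a graph of genus $g$ is exactly $4^g$; the previous lower bound was $(8/3)^g$.
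\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In 1952, Kac and Ward~\cite{KW} proposed to compute the Ising partition function $Z^I(G)$ of a planar graph as the square root of one determinant. On other surfaces, the known formulas of this kind have several terms. Galluccio-Loebl~\cite{GL} and Tesler~\cite{Tes} confirmed Kasteleyn's claim that $4^g$ Pfaffians suffice for the dimer model in genus $g$. Cimasoni~\cite{Cim} then obtained the generalized Kac-Ward formula
\[
Z^I(G)=2^{-g}\sum_{\lambda}(-1)^{\Arf(\lambda)}\det(I-T^\lambda(G))^{1/2},
\]
with one term for each of the $4^g$ spin structures. Pfaffian formulas are also known on non-orientable surfaces, where pin structures take over~\cite{Tes,Cim2,Pha}.

Much less is known about the need for so many terms. Loebl and Masbaum~\cite{LM} proved that $4^g$ is optimal if the terms are Pfaffians of one Fisher graph and differ only by the signs of the variables $x_e$. When signs may be chosen freely on all edges of a graph, the least number of Pfaffians needed for its dimer partition function is called its {\em Pfaffian number\/}. This number behaves irregularly: it can be $6$ or $13$~\cite{ML,PS2}. Junchaya, Miranda and Lucchesi~\cite{JML} showed that it is unbounded, and Pant and Singh~\cite{PS} placed its maximum in genus $g$ between $(8/3)^g$ and $4^g$. All these results concern changes of sign in a given matrix.

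\medskip

Here we allow arbitrary matrices. A term may be any product of complex powers of determinants of matrices $A_0+\sum_ex_eA_e$, subject only to a bound on the total rank with which each variable occurs. Some bound is necessary, since every polynomial is a determinant~\cite{Val}.

For a graph $G$ in a closed surface $\SI$, let $H_n(G)\subset H_1(\SI;\Z_2)$ be spanned by the cores of the $n\times n$ annular and M\"obius grids contained in $G$. We show that the Kac-Ward terms can be merged into
\[
|H_n(G)|
\]
terms of bounded rank. Conversely, any formula of bounded length and rank refines this one, for a suitable $n$ (Theorem~\ref{thm:main}). This gives the exact number of terms required by every family of graphs cellularly embedded in $\SI$. If the face-width is large, then the Kac-Ward formula is the unique shortest formula (Corollary~\ref{cor:unique}), and even a non-linear expression cannot use fewer terms (Theorem~\ref{thm:nonlinear}). It follows that the maximal Pfaffian number in genus $g$ is $4^g$ (Corollary~\ref{cor:pf}).

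The constants in these statements depend on $\SI$, and we make no attempt to optimize them. In particular, our extremal graphs are much larger than those of~\cite{PS}, whose size is linear in $g$.

Several ingredients are borrowed. The formula on arbitrary surfaces from which we start (Proposition~\ref{prop:KW}) is known in substance, see~\cite{Tes,Pha}. Determinants of bounded rank appear in~\cite{AJ}. Lower bounds obtained by differentiating a determinant go back to~\cite{MR}, and the counting of parameters in restrictions is Nechiporuk's method, applied to determinants in~\cite{HJ}. The simulation of determinants by planar gadgets is familiar for perfect matchings~\cite{CG,CW}, and our topological tools are standard in the theory of graph minors. The main new tool is Proposition~\ref{prop:key}, which constrains the relations that can hold between determinants of bounded rank.

\medskip

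Section~\ref{sec:result} contains the definitions and the statements. In Section~\ref{sec:lower}, we prove the lower bounds by means of third derivatives. In Section~\ref{sec:upper}, we construct the short formula by cutting the surface along short curves.

\section{Statement of the results}
\label{sec:result}

Homology has coefficients in $\Z_2$. Surfaces are compact and connected, and we write $b(S)=\dim H_1(S)$. The letter $\SI$ always denotes a closed surface, and $b=b(\SI)$. Graphs are finite, may have loops and multiple edges, and lie in the interior of their surface. The Ising partition function is
\[
Z^I(G)=\sum_\xi x(\xi),\qquad x(\xi)=\prod_{e\in\xi}x_e,
\]
where $\xi$ runs over the sets of edges having even degree at each vertex.

Let $\Q(S)$ be the set of maps $q\colon H_1(S)\to\Z_4$ with $q(\alpha+\alpha')=q(\alpha)+q(\alpha')+2\,\alpha\cdot\alpha'$. The values of $q$ on a basis $(\alpha_j)$ can be chosen freely subject to $q(\alpha_j)\equiv\alpha_j\cdot\alpha_j\pmod 2$. Any two elements of $\Q(S)$ differ by $2\phi$ with $\phi\in H^1(S)$. For $G\subset S$, set
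\[
Z_q(G)=\sum_\xi i^{q([\xi])}x(\xi).
\]
For $q\in\Q(\SI)$, set also $c_q=2^{-b}\sum_{\alpha\in H_1(\SI)}i^{-q(\alpha)}$. This Gauss sum has modulus $2^{-b/2}$~\cite{Bro}.

A surface $S$ with non-empty boundary is a disc with $b(S)$ bands, whose cores give a basis $(\alpha_j)$ of $H_1(S)$. For a closed surface, first remove a small disc missing $G$. Move the vertices of $G$ into the base disc, so that the edges traverse the bands along parallel strands. Now draw $S$ in the plane, letting interlaced bands overlap once and giving each non-orientable band one half-twist. Two distinct strands in the bands $j$ and $l$ (possibly $j=l$) cross once if $\alpha_j\cdot\alpha_l=1$, and not at all otherwise. Let $\cro(\xi)$ be the number of crossings of $\xi$, and let $\omega_q(e)$ be the product of $i^{q(\alpha_j)}$ over the strands of $e$. Expanding $q$ on a sum of strands gives
\begin{equation}
\label{equ:cross}
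i^{q([\xi])}=(-1)^{\cro(\xi)}\prod_{e\in\xi}\omega_q(e).
\end{equation}
Define a matrix $T^q$, indexed by oriented edges, by $T^q_{e,e'}=\omega_q(e)\exp(\frac i2\angle(e,e'))\,x_e$ if $e'$ follows $e$ without backtracking, and $T^q_{e,e'}=0$ otherwise. Here $\angle(e,e')$ is the rotation of the tangent along $e$ in the drawing, plus the turning angle from $e$ to $e'$.

\begin{proposition}
\label{prop:KW}
For any $G\subset\SI$, we have $\det(I-T^q)=Z_q(G)^2$ and
\begin{equation}
\label{equ:KW}
Z^I(G)=\sum_{q\in\Q(\SI)}c_qZ_q(G).
\end{equation}
If the embedding is cellular, then the polynomials $Z_q(G)$ are linearly independent.
\end{proposition}
\begin{proof}
The Kac-Ward determinant of a graph drawn in the plane with crossings is the square of $\sum_\xi(-1)^{\cro(\xi)}x(\xi)$, by~\cite[Theorem 5.1]{AW}. (The edges are simple arcs there. This can be arranged by subdividing them, which changes neither side.) Replacing $x_e$ by $\omega_q(e)x_e$ and using~\eqref{equ:cross} gives the first claim. The square matrix $(i^{q(\alpha)})_{q,\alpha}$ has orthogonal columns. Hence $\sum_qc_qi^{q(\alpha)}=1$ for all $\alpha$, which gives~\eqref{equ:KW}. The last claim holds because this matrix is invertible and a cellularly embedded graph carries every homology class.
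\end{proof}

If $\SI$ is orientable, then the elements $q$ are the doubles of the quadratic forms of the spin structures $\lambda$, and $c_q=2^{-g}(-1)^{\Arf(\lambda)}$. Thus~\eqref{equ:KW} is, term by term, the formula of~\cite{Cim}. We compare it with all formulas of the following type.

\begin{definition}
An {\em affine matrix\/} is a square matrix $M=A_0+\sum_ex_eA_e$ of any size, with constant complex coefficients. Its {\em edge rank\/} is $\max_e\mathrm{rank}\,A_e$. A {\em $k$-term\/} on an open polydisc $\Omega\subset\C^{E(G)}$ is a function
\[
Q=c\,\det(M_1)^{z_1}\cdots\det(M_m)^{z_m},\qquad c\in\C^*,\ z_j\in\C,
\]
where the $M_j$ are affine matrices invertible throughout $\Omega$, and $M_1\oplus\dots\oplus M_m$ has edge rank at most $k$. We denote by $N_k(G)$ the least number of $k$-terms with sum $Z^I(G)$ on some polydisc.
\end{definition}

For instance, $c_qZ_q(G)$ is a $2$-term wherever it does not vanish, so $N_2(G)\le2^b$.

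For $n\ge3$, draw in the unit square the $n$ segments $[0,1]\times\{\frac j{n+1}\}$, $1\le j\le n$, together with $n$ vertical segments, at the abscissae $\frac j{n+1}$, from the lowest to the highest of them. Gluing the vertical sides of the square, without or with a flip, gives the annular or M\"obius {\em grid of order $n$\/}. We say that $G\subset S'$ {\em contains\/} $G_0\subset S$ if, for some embedding $S\subset S'$, a subgraph of $G$ lying in $S$ becomes $G_0$ upon contracting non-loop edges.

\begin{definition}
For $G\subset S$, let $H_n(G)\subset H_1(S)$ be the subspace spanned by the core curves of the grids of order $n$ contained in $G$. For $G\subset\SI$, an {\em $n$-block\/} is a class $\B$ of elements of $\Q(\SI)$ having the same restriction to $H_n(G)$. We set $Z_\B=\sum_{q\in\B}c_qZ_q(G)$.
\end{definition}

There are exactly $|H_n(G)|$ blocks, and $Z^I(G)=\sum_\B Z_\B$. Our main result says that this is the shortest formula.

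\begin{theorem}
\label{thm:main}
Let $\SI$ be a closed surface, and let $G$ range over the graphs cellularly embedded in $\SI$.
\begin{enumerate}
\item[(i)] For every $n$, there is $k$ such that, for every $G$, the polynomials $Z_\B$ of the $n$-blocks are $k$-terms on a common polydisc. Hence $N_k(G)\le|H_n(G)|$.
\item[(ii)] For every $k$ and $r$, there is $n$ with the following property. If $Z^I(G)=\sum_jQ_j$ is a sum of at most $r$ $k$-terms, then there are disjoint non-empty sets of indices $J_\B$, one for each $n$-block, such that
\[
Z_\B=\sum_{j\in J_\B}Q_j.
\]
Taking $r=2^b$, we get $N_k(G)\ge|H_n(G)|$.
\end{enumerate}
In particular, every non-empty family $\mathcal F$ of such graphs satisfies
\[
\min_k\,\sup_{G\in\mathcal F}N_k(G)=\min_n\,\max_{G\in\mathcal F}|H_n(G)|.
\]
\end{theorem}

\begin{example}
The $L\times L$ square lattices on the torus require four terms. The $L\times L'$ lattices with $L$ fixed contain no large grid, so one term suffices for them.
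\end{example}

\begin{example}
In a large planar square lattice, join two vertices far from each other and from the boundary by an edge running over a handle. The cycles around one foot of the handle give a grid with non-zero core. On the other hand, every grid has a cycle parallel to its core which avoids the new edge. So $|H_n(G)|=2$, and these graphs of genus one require exactly two terms. In the setting of~\cite{LM}, they require four.
\end{example}

The {\em face-width\/} of $G\subset\SI$ is the least number of points in which a non-contractible simple closed curve meets $G$. We shall use two standard facts.
\begin{enumerate}
\item[(F1)] A graph in an annulus or a M\"obius band is contained, with the same core, in every grid of that type of sufficiently large order. (Split its vertices until they have degree at most three, and approximate its edges by lattice paths.)
\item[(F2)] If $\SI$ is not the sphere and $G_0\subset\SI$, then every $G\subset\SI$ of sufficiently large face-width contains $G_0$. This is a theorem of Robertson and Seymour~\cite{RS}; see also~\cite[Section 5.9]{MT}.
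\end{enumerate}
Apply (F2) to a superposition of grids whose cores form a basis of $H_1(\SI)$. We see that $H_n(G)=H_1(\SI)$ once the face-width is large in terms of $n$ and $\SI$. The blocks are then singletons, so Theorem~\ref{thm:main}(ii) gives the following.

\begin{corollary}
\label{cor:unique}
For every $\SI$ and $k\ge2$, there is $w$ such that every cellularly embedded $G\subset\SI$ of face-width at least $w$ has $N_k(G)=2^b$. Moreover,~\eqref{equ:KW} is the only way to write $Z^I(G)$ as a sum of $2^b$ $k$-terms, up to their order.\qed
\end{corollary}

For such graphs, one gains nothing by combining the terms non-linearly.

\begin{theorem}
\label{thm:nonlinear}
For every $\SI\ne S^2$ and every $k$, there is $w$ with the following property. Let $G\subset\SI$ be cellularly embedded with face-width at least $w$. If $Z^I(G)=\Phi(Q_1,\dots,Q_r)$ on a polydisc, where the $Q_j$ are $k$-terms and $\Phi$ is any holomorphic function, then $r\ge2^b$.
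\end{theorem}

Finally, recall the Fisher graph $\Gamma_G$ of~\cite[Subsection 4.1]{Cim}. It lies in the same surface as $G$, and is obtained by replacing each vertex by a planar cluster in which every incident half-edge has its own endpoint. Even subgraphs of $G$ extend uniquely to perfect matchings of $\Gamma_G$, and all perfect matchings arise in this way.

\begin{corollary}
\label{cor:pf}
The largest Pfaffian number of a graph embeddable in the orientable surface of genus $g$ is $4^g$.
\end{corollary}
\begin{proof}
The upper bound is in~\cite{GL,Tes}. Let $G$ be a simple graph as in Corollary~\ref{cor:unique}, with $k=2$. Write the dimer partition function of $\Gamma_G$ as a linear combination of $r$ Pfaffians of skew adjacency matrices, and give the value $1$ to the variables of the clusters. This expresses $Z^I(G)$, on a suitable polydisc, as a sum of at most $r$ $2$-terms. Hence $r\ge4^g$.
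\end{proof}

\section{The lower bound}
\label{sec:lower}

This section proves Theorems~\ref{thm:main}(ii) and~\ref{thm:nonlinear}. We first show that a relation between $k$-terms forces a combination of their third logarithmic derivatives to be degenerate. We then show that these derivatives can be prescribed independently for the different Kac-Ward determinants.

\subsection{Third derivatives of determinants}

Fix an integer $K$ and set $\Lambda=\{1,\dots,K\}^2$. A {\em tensor\/} is a function $\Lambda^3\to\C$, so tensors form a space of dimension $K^6$. A tensor is {\em elementary\/} if it is the product of two functions, each depending on at most two of the three arguments. Let $V_R$ be the Zariski closure of the set of sums of $R$ elementary tensors. It is a cone, and
\begin{equation}
\label{equ:dim}
\dim V_R\le2RK^4.
\end{equation}
A {\em frame of size $K$\/} consists of vectors $s_\lambda,t_\lambda,u_\lambda\in\C^{E(G)}$, $\lambda\in\Lambda$, each having at most $K$ non-zero coordinates. Given a frame and a function $F$, holomorphic and non-zero at $p$, define the tensor
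\[
\theta(F,p)\colon(\lambda,\mu,\nu)\longmapsto\partial_{s_\lambda}\partial_{t_\mu}\partial_{u_\nu}\log F\,(p).
\]

\begin{lemma}
\label{lemma:move}
Let $Q$ be a $k$-term on $\Omega$, and let $p,p'\in\Omega$ differ in at most $h$ coordinates. Then $\theta(Q,p')-\theta(Q,p)$ is a sum of $6hk^2K$ elementary tensors.
\end{lemma}
\begin{proof}
Write $M=\bigoplus_jM_j=A_0+\sum_ex_eA_e$ and $D=\bigoplus_jz_jI$. For a vector $s$, set $A(s)=\sum_es_eA_e$. With $W=M(p)^{-1}$, the value of $\theta(Q,p)$ at $(\lambda,\mu,\nu)$ is
\[
\tr\big(DWA(s_\lambda)WA(t_\mu)WA(u_\nu)\big)+\tr\big(DWA(s_\lambda)WA(u_\nu)WA(t_\mu)\big).
\]
Let $W'=M(p')^{-1}$. The difference $\Delta=W'-W=W'(M(p)-M(p'))W$ has rank at most $hk$, and $D$ commutes with all the matrices above. Replacing the factors $W$ by $W'$ one at a time, we write $\theta(Q,p')-\theta(Q,p)$ as a sum of six tensors
\[
\tr(D\Delta\,X_1W_1X_2W_2X_3),
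\]
where $W_1,W_2\in\{W,W'\}$ and $(X_1,X_2,X_3)$ is a permutation of $(A(s_\lambda),A(t_\mu),A(u_\nu))$.

Now $D\Delta$ is a sum of $hk$ matrices $vw^T$. The matrix $X_2$ is a sum of $kK$ matrices $yz^T$, where the vectors $y,z$ depend only on the index of $X_2$. The trace is therefore a sum of $hk^2K$ products $(w^TX_1W_1y)(z^TW_2X_3v)$, and each of these is elementary.
\end{proof}

\begin{lemma}
\label{lemma:slice}
Let $U\colon\Omega\to\C^d$ be holomorphic on a polydisc. For $p$ in a dense subset of $\Omega$, the linear span of $U(\Omega)$ is spanned by the values of $U$ at points differing from $p$ in at most $d$ coordinates.
\end{lemma}
\begin{proof}
For a set $Y$ of coordinates, let $L_Y$ be the span, over the field of meromorphic functions on $\Omega$, of $U$ and all its partial derivatives in these coordinates. Starting from $Y=\emptyset$, add a coordinate whenever this increases $\dim L_Y$. We end with $|Y|\le d$ and $L_{Y\cup\{e\}}=L_Y$ for all $e$. So $L_Y$ is stable under every $\partial/\partial x_e$, and contains all derivatives of $U$.

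Choose a basis of $L_Y$ among its generators, and a maximal minor of this basis which is not identically zero. Let $p$ be a point where the minor does not vanish. By Cramer's rule, every derivative of $U$ at $p$ is a linear combination of the basis vectors at $p$. Suppose that a linear form kills $U(p')$ for all $p'$ agreeing with $p$ outside $Y$. Then it kills the basis vectors at $p$, hence the whole Taylor series of $U$, hence $U(\Omega)$.
\end{proof}

\begin{proposition}
\label{prop:key}
Let $F_1,\dots,F_d$ be $k$-terms on $\Omega$, and let $U=(U_1,\dots,U_d)$ be a holomorphic map such that $\sum_jU_j\,\mathrm d\log F_j=0$. Then
\[
\sum_j\gamma_j\,\theta(F_j,p)\in V_{9d^3k^2K}
\]
for every $\gamma$ in the linear span of $U(\Omega)$, every frame of size $K$ and every $p\in\Omega$.
\end{proposition}
\begin{proof}
Apply $\partial_{t_\mu}\partial_{u_\nu}$ to the identity $\sum_jU_j\,\partial_{s_\lambda}\log F_j=0$. Each term in which $U_j$ is differentiated is elementary. So at any point $p'$, the tensor $\sum_jU_j(p')\theta(F_j,p')$ is a sum of $3d$ elementary tensors. If $p'$ differs from $p$ in at most $d$ coordinates, then Lemma~\ref{lemma:move} shows that $\sum_jU_j(p')\theta(F_j,p)$ is a sum of $3d+6d^2k^2K\le9d^2k^2K$ elementary tensors.

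For $p$ as in Lemma~\ref{lemma:slice}, the vector $\gamma$ is a combination of at most $d$ such vectors $U(p')$, and the claim follows. It extends to all $p$ by continuity.
\end{proof}

\subsection{Prescribing the Kac-Ward determinants}

In this subsection, $S$ is a surface with non-empty boundary, drawn in the plane as in Section~\ref{sec:result}.

\begin{proposition}
\label{prop:univ}
Let $(B_q)_{q\in\Q(S)}$ be arbitrary complex $m\times m$ matrices. There are a graph $G_0\subset S$, edges $e_1,\dots,e_m$ of $G_0$, complex values of the other variables, and a constant $\kappa\ne0$ such that
\[
Z_q(G_0)=\kappa\det(I-XB_q)\quad\text{for all }q,\qquad X=\mathrm{diag}(x_{e_1},\dots,x_{e_m}).
\]
\end{proposition}
\begin{proof}
For a set $J$ of bands, put $\omega_q(J)=\prod_{j\in J}i^{q(\alpha_j)}$. As $q$ varies, the numbers $i^{q(\alpha_j)}$ change sign independently. So the functions $q\mapsto\omega_q(J)$ form a basis of $\C^{\Q(S)}$, and we can write $(B_q)_{uv}=\sum_J\beta_{uvJ}\,\omega_q(J)$.

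We first build a weighted directed graph. For each $u$, take an edge of weight $x_{e_u}$, preceded by a binary tree directed towards it and followed by a binary tree directed away from it. The edges of the trees have weight $1$. For each triple $(u,v,J)$, add an edge of weight $\beta_{uvJ}$ from a leaf of the outgoing tree of $u$ to a leaf of the incoming tree of $v$, using each leaf once. Draw this edge once through each band in $J$ and through no other band. Draw everything else in the base disc, where transverse crossings are allowed. Denoting the weights by $w_a$, we have
\[
\det(I-XB_q)=\sum_\gamma(-1)^{|\gamma|}\prod_{a\in\gamma}\omega_q(a)w_a.
\]
Here $\gamma$ runs over the families of disjoint directed cycles, and $|\gamma|$ is the number of cycles.

Arrange the planar drawing so that the edges are smooth and point horizontally to the right at their endpoints. Each edge $a$ then has an integral rotation number $\rot(a)$. By Whitney's theorem~\cite{Whi}, the rotation number and the number of double points of a closed plane curve have opposite parities. Moreover, two closed plane curves cross an even number of times. If $\cro_0(\gamma)$ counts the crossings in the disc and $\cro(\gamma)$ those in the bands, it follows that $|\gamma|\equiv\cro_0(\gamma)+\cro(\gamma)+\sum_{a\in\gamma}\rot(a)\pmod2$. By~\eqref{equ:cross},
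\begin{equation}
\label{equ:det}
\det(I-XB_q)=\sum_\gamma i^{q([\gamma])}(-1)^{\cro_0(\gamma)}\prod_{a\in\gamma}(-1)^{\rot(a)}w_a.
\end{equation}

Now multiply each $w_a$ by $(-1)^{\rot(a)}$, forget the directions, and make the following two replacements. In each case, we record the total weight of the ways to complete a set of outer edges to an even subgraph.

A vertex of degree three has two {\em branches\/}, which are both incoming or both outgoing, and one {\em trunk\/}. Replace it by a triangle, with weight $-4$ on the side between the branches and weight $2$ on the other sides. The total is $1-16=-15$ for no outer edge, $2-8=-6$ for the trunk and one branch, and $-4+4=0$ for the two branches. Multiply the weight of the trunk by $5/2$. The triangle now forbids the passage from branch to branch, and otherwise contributes $-15$.

Replace each crossing in the disc by a square whose four sides have weight $i$. The total is $1+i^4=2$ for no outer edge, $i+i^3=0$ for two adjacent ones, and $2i^2=-2$ for two opposite ones or for all four. Multiply the weights of the two crossing edges by $-1$. The square now forbids turning. It contributes $-2$ if both edges are used, and $2$ otherwise.

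The resulting graph $G_0$ is embedded in $S$. By subdividing, we put all the constant multipliers on separate edges. Since the replacements take place in discs, they do not affect homology classes. Thus $Z_q(G_0)$ is the right-hand side of~\eqref{equ:det}, multiplied by a power of $-15$ and a power of $2$.
\end{proof}

\begin{corollary}
\label{cor:generic}
For every integer $C\ge1$, there are a graph $G_0\subset S$, a frame of some size $K$, and a point $p$ where no $Z_q(G_0)$ vanishes, such that no non-trivial linear combination of the tensors $\theta(Z_q(G_0),p)$, $q\in\Q(S)$, belongs to $V_{CK}$.
\end{corollary}
\begin{proof}
Let $N=|\Q(S)|$ and $K=2C+N$. Consider the $N$-tuples of tensors having a non-trivial combination in $V_{CK}$. In such a tuple, one member is the sum of an element of $V_{CK}$ and a combination of the other members. By~\eqref{equ:dim}, these tuples form a set of dimension at most
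\[
(N-1)K^6+(N-1)+2CK^5<NK^6.
\]
Choose a tuple $(\tau_q)$ outside this set.

Define matrices $B_q$ indexed by the symbols $(1,\lambda,a)$, $(2,\mu,a')$ and $(3,a,a')$, where $\lambda,\mu\in\Lambda$ and $1\le a,a'\le K$. The entry from $(1,\lambda,a)$ to $(2,\mu,a')$ is $-\tau_q(\lambda,\mu,(a,a'))$. The entries from $(2,\mu,a')$ to $(3,a,a')$, and from $(3,a,a')$ to $(1,\lambda,a)$, are $1$. All other entries vanish. The cubic part of $\log\det(I-XB_q)$ is
\[
-\tfrac13\tr\big((XB_q)^3\big)=\sum_{\lambda,\mu,a,a'}\tau_q(\lambda,\mu,(a,a'))\,x_{1,\lambda,a}\,x_{2,\mu,a'}\,x_{3,a,a'}.
\]
Apply Proposition~\ref{prop:univ}, and let $p$ be the point with $X=0$. Define the frame by
\[
\partial_{s_\lambda}=\sum_a\frac\partial{\partial x_{1,\lambda,a}},\qquad
\partial_{t_\mu}=\sum_{a'}\frac\partial{\partial x_{2,\mu,a'}},\qquad
\partial_{u_{(a,a')}}=\frac\partial{\partial x_{3,a,a'}}.
\]
Then $\theta(Z_q(G_0),p)=\tau_q$.
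\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}(ii) and~\ref{thm:nonlinear}}

We may assume that $k\ge2$. We also shrink $\Omega$ so that the polynomials $Z_q=Z_q(G)$ do not vanish on it; they are then $k$-terms.

Two observations will be used in both proofs. First, suppose that $G$ contains $G_0\subset S$. Setting $x_e=0$ on the deleted edges and $x_e=1$ on the contracted ones turns $Z_q(G)$ into $Z_{q|S}(G_0)$. So a frame and a point for $G_0$ give a frame and a point for $G$ with the same tensors. Second, $\theta(Z_q,p)$ is a rational function of $p$. So if $\sum_q\gamma_q\theta(Z_q,p)\in V_R$ for all $p\in\Omega$, then the same holds at every point where no $Z_q$ vanishes.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Set $C=9(r+2^b)^3k^2$. Apply Corollary~\ref{cor:generic} to the annulus and to the M\"obius band. By (F1), there is $n$ such that the two grids of order $n$ contain the respective graphs.

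Consider the family consisting of the functions $c_qZ_q$ and $-Q_j$, whose sum is zero. A {\em circuit\/} is a minimal linearly dependent subfamily. We claim that no circuit contains $c_qZ_q$ and $c_{q'}Z_{q'}$ with $q,q'$ in different $n$-blocks.

Suppose that one does, and rescale its members $F_1,\dots,F_d$ so that $\sum_jF_j=0$. Then $\sum_jF_j\,\mathrm d\log F_j=0$. By minimality, the linear relation between the $F_j$ is unique up to a scalar, so the values of $U=(F_1,\dots,F_d)$ span the whole hyperplane $\sum_j\gamma_j=0$. Proposition~\ref{prop:key} gives
\[
\theta(Z_q,p)-\theta(Z_{q'},p)\in V_{CK}
\]
for all $p\in\Omega$ and all frames of any size $K$. On the other hand, $q$ and $q'$ differ on the core of some grid of order $n$ contained in $G$. They therefore restrict to the two distinct elements of $\Q(S)$, where $S$ is the annulus or M\"obius band of this grid. By the two observations, this contradicts Corollary~\ref{cor:generic}, and the claim is proved.

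In any finite family of vectors, being equal or lying in a common circuit is an equivalence relation, and the span of the family is the direct sum of the spans of the classes~\cite[Chapter 4]{Oxl}. In our case, each class therefore has sum zero. By the claim, each class involves at most one block. Let $J_\B$ be the set of $j$ such that $-Q_j$ lies in a class involving $\B$. These sets are disjoint, and $\sum_{j\in J_\B}Q_j=Z_\B$. They are non-empty since $Z_\B\neq0$ by Proposition~\ref{prop:KW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Let $S$ be $\SI$ minus an open disc, so that $\Q(S)=\Q(\SI)$. Apply Corollary~\ref{cor:generic} with $C=9\cdot2^{3b+3}k^2$, and choose $w$ by (F2) so that $G$ contains $G_0$. Suppose that $r<2^b$. Differentiating $\sum_qc_qZ_q=\Phi(Q_1,\dots,Q_r)$ shows that Proposition~\ref{prop:key} applies to the terms $Z_q$, $Q_j$ and to the map
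\[
U=\big((c_qZ_q)_q,\ (-Q_j\,\partial_j\Phi(Q_1,\dots,Q_r))_j\big)\colon\Omega\to\C^{2^b}\oplus\C^r.
\]
Let $L$ be the span of its values. By the choice of $G_0$, the space $L$ contains no non-zero vector of the form $(\gamma,0)$, so $\dim L\le r$. Since the $Z_q$ are linearly independent, $L$ projects onto $\C^{2^b}$. This is a contradiction.
\end{proof}

\section{The upper bound}
\label{sec:upper}

It remains to prove Theorem~\ref{thm:main}(i). We shall show that if $q$ and $q'$ lie in the same block, then $Z_{q'}/Z_q$ is a linear combination of entries of the inverse of a matrix of bounded edge rank. Such functions can be added, and this allows us to merge the terms of a block.

\subsection{The algebraic effect of cutting}
\label{sub:cut}

Let $P$ be a matrix of rational functions. An affine matrix $M$ with $\det M\not\equiv0$ {\em realizes\/} $P$ if $P=CM^{-1}B$ for constant matrices $B$ and $C$. We recall the classical operations on realizations. If $P_j=C_jM_j^{-1}B_j$ for $j=1,2$, then $P_1+P_2$ and $P_1P_2$ are realized by
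\[
\begin{pmatrix}M_1&0\\0&M_2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}M_1&-B_1C_2\\0&M_2\end{pmatrix}.
\]
In both cases, the ranks of the coefficients of each $x_e$ add. If $P=CM^{-1}B$ is a non-zero scalar function, then
\begin{equation}
\label{equ:schur}
P=\frac{\det\widehat M}{\det M},\qquad\text{where }\ \widehat M=\begin{pmatrix}M&B\\-C&0\end{pmatrix}.
\end{equation}
Moreover, $\widehat M$ realizes $1/P$, and has the same edge rank as $M$.

{\em Splitting\/} a vertex of an embedded graph is the inverse of contracting a non-loop edge. Let $G^+$ be obtained from $G\subset\SI$ by splittings, let $Y$ be the set of new edges, and set $G^\circ=G^+-Y$. The polynomial $Z_q(G^+)$ specializes to $Z_q(G)$ when the variables of $Y$ are set to $1$, and to $Z_q(G^\circ)$ when they are set to $0$.

\begin{lemma}
\label{lemma:cut}
Suppose that $G^\circ$ is a disjoint union $G_1\sqcup\dots\sqcup G_L$, that each $G_l$ contains at most $w$ ends of edges of $Y$, and that each edge of $Y$ joins some $G_l$ to $G_l$ or $G_{l+1}$. Then $Z_q(G)/Z_q(G^\circ)$ has a realization whose edge rank is bounded in terms of $w$ only.
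\end{lemma}
\begin{proof}
By a theorem of Tesler~\cite{Tes} (see~\cite[Theorem 2.2]{LM}), a graph drawn in the plane has an orientation for which each perfect matching appears in the Pfaffian with the sign given by its number of crossings, up to a global sign. Apply this to the Fisher graph of $G^+$, with weights $\omega_q(e)x_e$ on the edges of $G^+$ and $1$ in the clusters. By~\eqref{equ:cross}, we get a skew-symmetric affine matrix of edge rank at most $2$ whose Pfaffian is $\pm Z_q(G^+)$.

Set the variables of $Y$ to $1$ and write this matrix as $A+B$, where $B$ is the constant contribution of $Y$. Then $A=A_1\oplus\dots\oplus A_L$, where $A_l$ involves only the variables of $G_l$. Let $X$ be the set of the $2|Y|$ endpoints of $Y$ in the Fisher graph. The matrix $B$ is supported on $X\times X$, and its restriction $B_X$ is invertible. Therefore
\[
\frac{Z_q(G)^2}{Z_q(G^\circ)^2}=\frac{\det(A+B)}{\det A}=\det(B_X)\det(W),\qquad W=B_X^{-1}+(A^{-1})_X.
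\]
So $Z_q(G)/Z_q(G^\circ)$ is a constant multiple of $\Pf(W)$.

Number $X$ in increasing order of $l$. Then $W_{uv}=0$ whenever $|u-v|\ge2w$. Expand $\Pf(W)$ by going through the indices $u$ in order, and matching $u$ with a later index if it is still free. The available choices and their signs depend only on which of $u,\dots,u+2w-1$ are already matched. Hence $\Pf(W)$ is an entry of a product $P_1\cdots P_{|X|}$ of matrices of size $2^{2w}$, where the entries of $P_u$ are $0$, $1$ or $\pm W_{uv}$.

If $u$ belongs to the block $A_l$, then each $W_{uv}$ is a constant, possibly plus an entry of $A_l^{-1}$. So $P_u$ has a realization of bounded edge rank involving only the variables of $G_l$. Each $l$ occurs for at most $w$ indices $u$, and the lemma follows.
\end{proof}

\subsection{Grids and short curves}

Let $G\subset S$. We thicken the vertices to small discs, and consider curves avoiding the edges. The {\em length\/} of such a curve is the number of times it passes through a vertex disc. A simple curve of length $t$ determines $t$ splittings, whose new edges $Y$ are those crossing it. The graph $G^\circ$ then lies in the surface cut along the curve.

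An arc with ends on $\partial S$ is {\em essential\/} if it is not homotopic into $\partial S$ with its ends fixed. A cycle is {\em parallel\/} to a boundary component if the two cobound an annulus. The next three lemmas are of a standard kind, and we include proofs in the form that we need.

\begin{lemma}
\label{lemma:avoid}
For all $n$ and $t$, there is $n'$ with the following property. If $G$ contains a grid of order $n'$, then it contains a grid of order $n$, with homologous core, whose annulus or M\"obius band avoids any $t$ prescribed points.
\end{lemma}
\begin{proof}
Take $2t+1$ copies of the core in general position, with thin regular neighborhoods no three of which meet. Put a grid of order $n$ in each neighborhood, and turn the crossings into vertices. By (F1), a grid of large order contains the resulting graph. After the contractions, the $t$ points meet at most $2t$ of the neighborhoods.
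\end{proof}

\begin{lemma}
\label{lemma:menger}
Let $C_1,\dots,C_n$ be disjoint cycles of $G$ which go around an annulus, in this order. Then either $G$ contains a grid of order $n$ with core homologous to $C_1$, or the closed annulus between $C_1$ and $C_n$ contains a simple closed curve of length less than $n$ which goes around it.
\end{lemma}
\begin{proof}
If fewer than $n$ vertices separate $C_1$ from $C_n$ in this annulus, then planarity gives the curve. Otherwise, Menger's theorem gives $n$ disjoint paths from $C_1$ to $C_n$, each meeting these two cycles only at its ends. Delete and contract edges, and discard isolated vertices, as long as such a system of cycles and paths survives.

In the final graph, each edge belongs to the system, and each vertex lies on one cycle and on one path. No edge of a path has both ends on one cycle, and no edge of a cycle has both ends on one path. Indeed, such an edge could be contracted if it belonged to both, and could otherwise be used to reroute the cycle or the path and save an edge.

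Suppose that a path contains consecutive vertices $u,v,u'$ with $v\in C_j$ and $u,u'\in C_{j-1}$, and take $j$ minimal. Note that $j\ge3$. The subpath $uvu'$ and an arc of $C_{j-1}$ bound a disc, and this arc has an interior vertex $z$. An edge from $z$ to $C_j$ would end at $v$, whose two path edges are already accounted for. So both neighbors of $z$ on its path lie on $C_{j-2}$, contrary to the choice of $j$. Thus each path meets each cycle exactly once, and the graph is the annular grid.
\end{proof}

Given $\psi\in H^1(S)$, we call a curve {\em odd\/} or {\em even\/} according to the value of $\psi$ on it.

\begin{lemma}
\label{lemma:arc}
Let $\delta$ be an odd boundary component of $S$. If $G$ does not have $s$ disjoint cycles parallel to $\delta$, then some simple essential arc starting on $\delta$ has length less than $2s$.
\end{lemma}
\begin{proof}
If an essential arc crosses itself, then either omitting or reversing the loop at that crossing gives an essential arc with fewer crossings and no greater length. So it suffices to find an essential arc, simple or not, of length less than $2s$ starting on $\delta$. Suppose that there is none.

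Define the distance of a face as the least length of a path from $\delta$ to it. For $1\le j\le s$, let $D_j$ be the closure of the union of the faces at distance less than $j$. It is connected and contains no boundary component of $S$ other than $\delta$. By joining the faces that it visits to $\delta$ along shortest paths, we can write any loop in $D_j$ based on $\delta$ as a product of loops of length less than $2j$. These are inessential, so every loop in $D_j$ is homotopic in $S$ to a power of $\delta$.

The boundary of $D_j$ modulo $2$ is $\delta+\xi_j$, where $\xi_j$ consists of the edges between a face at distance $j-1$ and a face at distance $j$. Since $\delta$ is odd, $\xi_j$ contains an odd cycle $C_j$. This is a non-contractible simple closed curve homotopic to a power of $\delta$, so it is parallel to $\delta$. The distances of the faces around a vertex differ by at most one. Hence $C_1,\dots,C_s$ are disjoint, a contradiction.
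\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Fix $q\in\Q(\SI)$ and $\phi\in H^1(\SI)$. For any graph $G\subset\SI$, set
\[
\rho(G)=Z_{q+2\phi}(G)/Z_q(G).
\]
This function is multiplicative under disjoint unions, because disjoint cycles have intersection number zero. To allow for induction, we state the key step with an auxiliary surface $S$.

\begin{proposition}
\label{prop:thin}
Let a regular neighborhood of $G\subset\SI$ be embedded in a surface $S$ with $b(S)\le h$. Suppose that some $\psi\in H^1(S)$ agrees with $\phi$ on the cycles of $G$ and vanishes on $H_n(G)\subset H_1(S)$. Then $\rho(G)$ has a realization whose edge rank is bounded in terms of $h$ and $n$.
\end{proposition}
\begin{proof}
Throughout the proof, ``bounded'' means bounded in terms of $h$ and $n$. All splittings take place in the neighborhood of $G$, hence in $S$ and $\SI$ simultaneously.

Suppose that we cut $S$ along a simple curve or arc of bounded length. By Lemma~\ref{lemma:cut} with $L=1$, the quotient $\rho(G)/\rho(G^\circ)$ has a bounded realization. By Lemma~\ref{lemma:avoid}, applied to the split vertices, each of the one or two pieces satisfies the hypothesis with a larger but bounded $n$. So it suffices to treat the pieces.

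We argue by induction on $h$. First cap off the even boundary components of $S$, of which there are at most $h+1$. This does not increase $b(S)$, and $\psi$ extends over the caps. Lemma~\ref{lemma:avoid}, applied to the centers of the caps, again preserves the hypothesis with a bounded $n$. If $\psi=0$, and in particular if $h=0$, then $\rho(G)=1$. Assume from now on that $\psi\ne0$.

{\em Case 1: $S$ is closed.\/} Since $H_n(G)\ne H_1(S)$, the face-width is bounded by (F2). Cut along a non-contractible simple closed curve of bounded length. Each piece has a smaller value of $b$, so induction applies.

In the remaining cases, choose a boundary component $\delta$, which is odd. Let $C_1,\dots,C_m$ be a largest family of disjoint cycles parallel to $\delta$, numbered starting from $\delta$. These cycles are odd, so Lemma~\ref{lemma:menger} gives a curve of length less than $n$ for any $n$ consecutive ones.

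{\em Case 2: $S$ is an annulus.\/} Divide the cycles into groups of $n$ consecutive ones, leaving fewer than $n$ over, and cut along one short curve for each group. We obtain a chain of annuli, possibly a very long one.

Consider a family of disjoint cycles going around one of these annuli. Fewer than $2n$ of them use split vertices. The others are cycles of $G$, and together they meet at most $2n$ of the $C_j$. By the maximality of $m$, there are at most $2n$ of these others. So the family has fewer than $4n$ members, and Lemma~\ref{lemma:arc} gives an arc of length less than $8n$ across the annulus. Cut along one such arc in each annulus. These further splittings extend to the graph which includes the earlier new edges.

The final graph $G^\circ$ satisfies the hypothesis of Lemma~\ref{lemma:cut} with $w=18n$. It lies in a disjoint union of discs, so $\rho(G^\circ)=1$. Applying that lemma to $q$ and to $q+2\phi$ gives a bounded realization of $\rho(G)$.

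{\em Case 3: $S$ has boundary and is not an annulus.\/} If $m\ge n$, cut along the short curve given by $C_{m-n+1},\dots,C_m$. This splits off an annulus, which is covered by Case 2. The other piece is homeomorphic to $S$. As above, a family of disjoint cycles parallel to its new boundary has fewer than $n$ members using split vertices, and at most $n$ other members.

So, whether or not $m\ge n$, we may assume that there are fewer than $2n$ disjoint cycles parallel to $\delta$. By Lemma~\ref{lemma:arc}, there is a simple essential arc of length less than $4n$. Cut along it. If it does not separate, then $b(S)$ drops by one. If it separates, then neither piece is a disc and their values of $b$ add up to $b(S)$. In both cases, induction applies.
\end{proof}

We can now conclude. Let $\B$ be an $n$-block and fix $q\in\B$. Every $q'\in\B$ has the form $q+2\phi$ with $\phi$ vanishing on $H_n(G)$. By Proposition~\ref{prop:thin} with $S=\SI$, the function
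\[
\frac{Z_\B}{Z_q(G)}=\sum_{q'\in\B}c_{q'}\frac{Z_{q'}(G)}{Z_q(G)}
\]
is realized by a matrix $M$ whose edge rank is bounded in terms of $\SI$ and $n$. This function is non-zero by Proposition~\ref{prop:KW}. Hence~\eqref{equ:schur} gives
\[
Z_\B=\det(I-T^q)^{1/2}\,\det(\widehat M)\,\det(M)^{-1}.
\]
On any polydisc avoiding the zeros of these finitely many determinants, all the $Z_\B$ are therefore $k$-terms, with $k$ depending only on $\SI$ and $n$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and S. Warzel, \emph{Kac-Ward formula and its extension to order-disorder correlators through a graph zeta function}, J. Stat. Phys. \textbf{173} (2018); arXiv:1709.06052.

\bibitem{AJ} N. R. Aravind and P. S. Joglekar, \emph{On the expressive power of read-once determinants}, arXiv:1508.06511.

\bibitem{Bro} E. H. Brown, \emph{Generalizations of the Kervaire invariant}, Ann. of Math. \textbf{95} (1972).

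\bibitem{CG} J.-Y. Cai and A. Gorenstein, \emph{Matchgates revisited}, Theory Comput. \textbf{10} (2014).

\bibitem{Cim2} D. Cimasoni, \emph{Dimers on graphs in non-orientable surfaces}, Lett. Math. Phys. \textbf{87} (2009); arXiv:0804.4772.

\bibitem{Cim} D. Cimasoni, \emph{A generalized Kac-Ward formula}, J. Stat. Mech. (2010); arXiv:1004.3158.

\bibitem{CW} R. Curticapean and J. Wang, \emph{Planar perfect matching counting is as hard as determinants}, arXiv:2606.03975.

\bibitem{GL} A. Galluccio and M. Loebl, \emph{On the theory of Pfaffian orientations. I}, Electron. J. Combin. \textbf{6} (1999).

\bibitem{HJ} P. Hrube\v s and P. S. Joglekar, \emph{On read-$k$ projections of the determinant}, STACS 2025.

\bibitem{JML} E. Junchaya, A. A. A. Miranda and C. L. Lucchesi, \emph{Lower bounds for the Pfaffian number of graphs}, WG 2026; arXiv:2603.00334.

\bibitem{KW} M. Kac and J. C. Ward, \emph{A combinatorial solution of the two-dimensional Ising model}, Phys. Rev. \textbf{88} (1952).

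\bibitem{LM} M. Loebl and G. Masbaum, \emph{On the optimality of the Arf invariant formula for graph polynomials}, Adv. Math. \textbf{226} (2011); arXiv:0908.2925.

\bibitem{MR} T. Mignon and N. Ressayre, \emph{A quadratic bound for the determinant and permanent problem}, Int. Math. Res. Not. (2004).

\bibitem{ML} A. A. A. Miranda and C. L. Lucchesi, \emph{Matching signatures and Pfaffian graphs}, Discrete Math. \textbf{311} (2011).

\bibitem{MT} B. Mohar and C. Thomassen, \emph{Graphs on surfaces}, Johns Hopkins University Press, 2001.

\bibitem{Oxl} J. Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem{PS} P. Pant and R. Singh, \emph{Exponential lower bounds for the Pfaffian number of graphs}, arXiv:2605.21077.

\bibitem{PS2} P. Pant and R. Singh, \emph{An odd Pfaffian number}, arXiv:2609.22928.

\bibitem{Pha} A. M. Pham, \emph{A Pfaffian formula for the Ising partition function of surface graphs}, arXiv:2003.02967.

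\bibitem{RS} N. Robertson and P. D. Seymour, \emph{Graph minors. VII. Disjoint paths on a surface}, J. Combin. Theory Ser. B \textbf{45} (1988).

\bibitem{Tes} G. Tesler, \emph{Matchings in graphs on non-orientable surfaces}, J. Combin. Theory Ser. B \textbf{78} (2000).

\bibitem{Val} L. G. Valiant, \emph{Completeness classes in algebra}, STOC 1979.

\bibitem{Whi} H. Whitney, \emph{On regular closed curves in the plane}, Compositio Math. \textbf{4} (1937).

\end{thebibliography}

\end{document}
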